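\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dmd}{\Diamond}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lgc}[1]{\mathrm{#1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\title{Additive Formulas with Parameters in Transitive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvorkin described the parameter-free additive formulas of S4 and Grz, and left open the case
with parameters and the logic K4. We prove a single normal form theorem, with parameters, for
K4, S4, Grz and all other logics given by restricting the sizes of clusters, and for every
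extension of S4 with Lyndon interpolation. It uses one new operator, which moves to a maximal
cluster satisfying a test. Above K4, Lyndon interpolation does not imply this normal form, and
it is undecidable which logics admit it. We also characterize the additive formulas of K4.3
and S4.3, and show that they need not be equivalent to positive ones. Finally, Dvorkin's
conjecture that interpretability preserves pretransitivity is shown to be true for all
transitive target logics and false in general.
\end{abstract}

\section{Introduction}
Let $\alpha(p,\vec r)$ be a modal formula in which the variables $\vec r$ are regarded as
\emph{parameters}. It gives a translation $\tau_\alpha$ that renames variables apart from
$\vec r$, commutes with the Boolean connectives, and replaces $\Dmd$ by
$\alpha(\cdot,\vec r)$. For a normal logic $\Lambda$, the logic $\tau_\alpha^{-1}\Lambda$ is
said to be \emph{interpreted} in $\Lambda$. It is normal exactly when $\alpha$ is
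\emph{additive} and \emph{normal} in $\Lambda$, that is, when $\Lambda$ proves, respectively,
\[
  \alpha(p\vee q,\vec r)\leftrightarrow\alpha(p,\vec r)\vee\alpha(q,\vec r)
  \qquad\text{and}\qquad \neg\alpha(\bot,\vec r).
\]
Call a formula in the variables $\vec r$ alone a \emph{test}. The following descriptions of
additive formulas are known.
\begin{itemize}
\item In $\lgc K$, the normal additive formulas are the disjunctions of formulas built from $p$
  by $\Dmd$ and conjunction with tests. This is due to van Benthem~\cite{vB}; see~\cite{vBCY}
  for finite models and~\cite{FV} for the $\mu$-calculus.
\item Dvorkin~\cite{Dvo} proved that the same description holds in $\lgc{GL}$ and $\lgc{S5}$.
\item He also showed that it fails in $\lgc{K4}$, $\lgc{S4}$ and $\lgc{Grz}$, and that
  $\lgc{S4}$ and $\lgc{Grz}$ have six additive formulas \emph{without parameters}:
  $\bot$, $p$, $\Dmd p$, $\Dmd\Box\Dmd p$, $\Dmd\Box\Dmd p\vee p$ and $\top$.
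\end{itemize}
Problem~1 of~\cite{Dvo} asks for the additive formulas with parameters in $\lgc{S4}$ and
$\lgc{Grz}$, and for those of $\lgc{K4}$. We show that one further operator suffices. For a
test $\varkappa$, put
\[
  \nabla_\varkappa\chi:=\Dmd\bigl(\Dmd\varkappa\wedge
  \Box(\varkappa\to\Dmd(\varkappa\wedge\chi))\bigr).
\]
\emph{Path formulas} are built from $p$ by the operations $\chi\mapsto\varkappa\wedge\chi$,
$\chi\mapsto\Dmd\chi$ and $\chi\mapsto\nabla_\varkappa\chi$, where $\varkappa$ ranges over
tests. A normal logic $\Lambda\supseteq\lgc{K4}$ has the \emph{path property} if, for every
$\vec r$, its additive formulas are, up to equivalence, exactly the formulas
\[
  \nu\vee\delta_1\vee\dots\vee\delta_l
  \qquad(\nu\text{ a test},\ \delta_1,\dots,\delta_l\text{ path formulas},\ l\ge0).
\]
The normal ones are then those with $\nu=\bot$. Our main result is the following.

\begin{theorem}\label{t:main}
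The following logics have the path property:
\begin{enumerate}
\item all cluster logics (Definition~\ref{d:cluster}), among them $\lgc{K4}$, $\lgc{D4}$,
  $\lgc{S4}$, $\lgc{Grz}$, $\lgc{wGrz}$, $\lgc{GL}$, $\lgc{S4.1}$, $\lgc{S4.2}$ and
  $\lgc{Grz.2}$;
\item all normal extensions of $\lgc{S4}$ with the Lyndon interpolation property;
\item all extensions of these logics by variable-free axioms.
\end{enumerate}
\end{theorem}

This covers all four transitive logics of~\cite{Dvo}. The proof of the first item starts, like
the proofs in~\cite{vB,Dvo}, from an unravelling with duplicated branches. It does not use
interpolation. Its main step removes from a path every cluster that is not maximal for one of
finitely many tests.

The two natural strengthenings of Theorem~\ref{t:main} are false. In the second item,
$\lgc{S4}$ cannot be replaced by $\lgc{K4}$ (Proposition~\ref{p:lip}). Moreover, no algorithm
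recognizes the finitely axiomatized extensions of $\lgc{K4}$ with the path property
(Proposition~\ref{p:undec}).

Problem~2 of~\cite{Dvo} asks for the additive formulas of $\lgc{K4.3}$ and $\lgc{S4.3}$, and
whether all of them are equivalent to positive ones. We characterize them by languages of
marked words (Theorem~\ref{t:lin}) and answer the second question negatively. This
characterization is semantic, and we show that these formulas have no finite set of
generators. Lastly, it was conjectured in~\cite{Dvo} that a normal logic interpretable in a
pretransitive one is pretransitive. We prove this for every transitive target logic and refute
it for $\lgc K\oplus(\Dmd^3p\to\Dmd^2p)$.

Sections~\ref{s:prel} and~\ref{s:gen} contain notation and general facts.
Section~\ref{s:cluster} treats cluster logics, Section~\ref{s:S4} extensions of $\lgc{S4}$ and
$\lgc{K4}$, and Section~\ref{s:lin} linear logics. Interpretations are considered in
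Section~\ref{s:int}, and Section~\ref{s:prob} lists what remains open.

\section{Preliminaries}\label{s:prel}
\subsection{Formulas and models}
We follow~\cite{CZ} for standard notions and completeness theorems. All logics are normal. The
primitive modality is $\Dmd$, and $\vec r$ is an arbitrary finite tuple. We write $\psi_\bot$
for $\psi(\bot,\vec r)$. A formula is \emph{positive} if $\neg p$ does not occur in its negation
normal form. CIP and LIP are the Craig and Lyndon interpolation properties.

Except in Proposition~\ref{p:spy}, all frames are transitive, and successors are pictured
above. A point $y$ is a \emph{strict successor} of $x$ if $xRy$ and not $yRx$. A
\emph{cluster} is either an irreflexive point or a maximal set of points that all see each
other; the latter is a \emph{reflexive} cluster. A cluster is \emph{final} if it has no strict
successors, and \emph{inner} otherwise. A \emph{dead end} is a point without successors. The
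\emph{twins} of $v$ are the points of its cluster, including $v$, that agree with $v$ on the
parameters.

A \emph{directed bisimulation} is a bisimulation of frames that preserves the parameters in
both directions and $p$ from left to right. It preserves positive formulas from left to right,
by induction on the formula (cf.~\cite{KdR}).

\subsection{Additive formulas}
If $\varphi$ is additive, then it is monotone, $\varphi\wedge\neg\varphi_\bot$ is normal
additive, and $\varphi$ is equivalent to $(\varphi\wedge\neg\varphi_\bot)\vee\varphi_\bot$. So,
as in~\cite{Dvo}, it is enough to describe normal additive formulas.

For a model $\cM$, let $\cM[P]$ be $\cM$ with $p$ made true exactly on $P$. We abbreviate
$\cM[P],w\vDash\varphi$ to $w\vDash\varphi(P)$.

\begin{lemma}\label{l:add}
Let $\varphi$ be normal $\Lambda$-additive, and let $w$ be a point of a model $\cM$ on a finite
$\Lambda$-frame.
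\begin{enumerate}
\item[(a)] $w\vDash\varphi(P)$ iff $w\vDash\varphi(\{v\})$ for some $v\in P$.
\item[(b)] If $P$ is the set of twins of $v$ and $w\notin P$, then $w\vDash\varphi(P)$ iff
  $w\vDash\varphi(\{v\})$.
\item[(c)] Let $h:\cM\to\cN$ be a p-morphism of frames that preserves the parameters. If
  $w\vDash\varphi(P)$ and $p$ is true on $h(P)$, then $\cN,h(w)\vDash\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is immediate. For (b), apply (a) and the automorphism that exchanges two twins. For
(c), use monotonicity to enlarge $P$ to the preimage of the truth set of $p$.
\end{proof}

\subsection{Letters, blocks, and states}
A \emph{letter} $a$ is a truth assignment to $p,\vec r$. We write $a^\circ$ and $\bar a$ for $a$
with $p$ made false and true, respectively, and $[a]$ for the conjunction of the parameter
literals true in $a$. The letter is \emph{$p$-free} if $a=a^\circ$. The \emph{block} of a
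cluster is the set of letters of its points, together with an indication of whether the cluster
is reflexive. A \emph{word} is a finite sequence of blocks; it describes a chain of clusters
from bottom to top. The operation $^\circ$ applies to blocks and words letter by letter. A word
is \emph{$n$-fold} if it is a concatenation of $n$ non-empty words with the same set of letters.

Let $\Theta$ be a finite set of formulas in $p,\vec r$ that contains $\top$ and is closed under
subformulas, and let $m:=|\Theta|$. When a formula $\varphi$ is under discussion, $\Theta$ is
the least such set containing $\varphi$. The \emph{state} $\st X$ of a set of points $X$
consists of the members of $\Theta$ that are true somewhere in $X$. For $\psi\in\Theta$ and
$S\subseteq\Theta$, write $(a,S)\vDash\psi$ if $\psi$ becomes true when its variables are
evaluated by $a$ and its subformulas $\Dmd\chi$ by the condition $\chi\in S$. Thus, for a point
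$x$ with letter $a$,
\begin{equation}\label{e:local}
  x\vDash\psi\iff(a,\st R(x))\vDash\psi .
\end{equation}
A letter $a$ is \emph{idle at $S$} if $(a,S)\vDash\psi$ implies $\psi\in S$ for all
$\psi\in\Theta$. We shall use the tests
\[
  \sigma(S):=\bigwedge_{\psi\in S}\Dmd\psi_\bot\wedge
  \bigwedge_{\psi\in\Theta\setminus S}\neg\Dmd\psi_\bot .
\]

Let $C$ be a cluster with block $c$ whose strict successors have state $S$. At a point of $C$,
the formula $\Dmd\psi$ is true iff $\psi\in S$, or $C$ is reflexive and $\psi$ is true somewhere
in $C$. By induction, the truth values of $\Theta$ at a point of $C$ depend only on its letter,
$c$ and $S$. So the state of $C\cup R(C)$ depends only on $c$ and $S$. We denote it by $c(S)$;
it contains $S$. For a word $W=c_1\dots c_l$, put $W(S):=c_1(\dots c_l(S)\dots)$.

\begin{lemma}\label{l:idle}
\begin{enumerate}
\item[(a)] $c(S)=S$ iff all letters of $c$ are idle at $S$.
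\item[(b)] If $W$ is a single reflexive block or is $(m+1)$-fold, then all letters of $W$ are
  idle at $W(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $c(S)=S$, then $\st R(x)=S$ for $x\in C$, and the letters are idle by~\eqref{e:local}.
Conversely, if they are idle, the induction above shows that a point of $C$ with letter $a$
satisfies $\psi$ iff $(a,S)\vDash\psi$. Hence $c(S)=S$.

(b) In a reflexive cluster $\st R(x)=c(S)$, so~\eqref{e:local} applies. In an $(m+1)$-fold word,
one of the $m+1$ factors does not enlarge the state $S'$ to which it is applied. By (a), all
letters of $W$ are idle at $S'$, and $W(S)=S'$.
\end{proof}

\section{General results on path formulas}\label{s:gen}
The operator $\nabla_\varkappa$ selects maximal points, in the sense familiar from Fine's work on
transitive logics~\cite{Fine}.

\begin{lemma}\label{l:nabla}
In a finite model, $w\vDash\nabla_\varkappa\chi$ iff there is a reflexive point $v\in R(w)$ such
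that $v\vDash\varkappa\wedge\chi$ and no strict successor of $v$ satisfies $\varkappa$.
Consequently, path formulas are normal additive in every extension of $\lgc{K4}$.
\end{lemma}
\begin{proof}
Such a point $v$ is a witness for the outer diamond of $\nabla_\varkappa\chi$. Conversely, let $u$
be a witness. Choose $y\in R(u)$ that satisfies $\varkappa$ and has no strict successor satisfying
$\varkappa$. Then $y$ sees a point $v\vDash\varkappa\wedge\chi$, which must lie in the cluster of
$y$, and $v$ is as required. The last claim follows by induction on path formulas and the finite
model property of $\lgc{K4}$.
\end{proof}

Note also that path formulas are positive. The next lemma gives the third item of
Theorem~\ref{t:main}.

\begin{lemma}\label{l:const}
If $\Lambda$ has the path property and $\Gamma$ is a set of variable-free formulas, then
$\Lambda\oplus\Gamma$ has the path property.
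\end{lemma}
\begin{proof}
Let $\varphi$ be additive in $\Lambda\oplus\Gamma$. By the deduction theorem, there is a conjunction
$\gamma$ of members of $\Gamma$ such that $\gamma\wedge\Box\gamma$ implies the additivity law for
$\varphi$ in $\Lambda$. Then $\gamma\wedge\Box\gamma\wedge\varphi$ is $\Lambda$-additive, and it is
equivalent to $\varphi$ in $\Lambda\oplus\Gamma$.
\end{proof}

\section{Additive formulas in K4, S4, Grz, and other cluster logics}\label{s:cluster}
\begin{definition}\label{d:cluster}
The \emph{shape} of a finite cluster is $\bullet$ if it is irreflexive, and its number of points
otherwise. Let $I$ and $F$ be sets of shapes such that $I$ contains $\bullet$ or $1$. Let
$\cC(I,F)$ be the class of finite transitive frames whose inner clusters have shapes in $I$ and
whose final clusters have shapes in $F$. Let $\cC^1(I,F)$ consist of the frames in $\cC(I,F)$ with
exactly one final cluster. The logics of these classes are called \emph{cluster logics}.
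\end{definition}

Taking $I=F$ to be all shapes, all reflexive shapes, $\{1\}$, $\{\bullet,1\}$ or $\{\bullet\}$
gives $\lgc{K4}$, $\lgc{S4}$, $\lgc{Grz}$, $\lgc{wGrz}$ and $\lgc{GL}$. Restricting $F$ gives
$\lgc{D4}$ and $\lgc{S4.1}$, and the classes $\cC^1$ give $\lgc{S4.2}$ and $\lgc{Grz.2}$.

Throughout this section, $\cC$ is one of these classes, $\Lambda$ is its logic, and $\varphi$ is
normal $\Lambda$-additive. A \emph{thin point} is a cluster of shape $\bullet$ if $\bullet\in I$,
and of shape $1$ otherwise. If thin points are reflexive, then in a frame from $\cC$ every point
with a successor is reflexive.

To \emph{root} a model at $w$, take the submodel generated by $w$ and, if $w$ is reflexive, add
below it a thin point with the letter of $w$. The root of the resulting model is bisimilar to $w$,
and the frame stays in $\cC$.

\subsection{Combs}
A \emph{comb} is a finite model consisting of an upward closed \emph{base}, in which $p$ is false,
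and a chain of clusters $C_0,\dots,C_k$, the \emph{spine}. The lowest cluster $C_0$ is a single
point, the \emph{root}. Let $c_i$ be the block of $C_i$, let $U_i$ be the set of base points seen
from $C_i$, and let $S_i:=\st U_i$. The sequence of \emph{entries} $(c_i,S_i)$, $i\le k$, is the
\emph{code} of the comb. Put
\begin{equation}\label{e:Q}
  Q_{k+1}:=\emptyset,\qquad Q_i:=c_i(S_i\cup Q_{i+1}).
\end{equation}
The strict successors of $C_i$ have state $S_i\cup Q_{i+1}$. So the code determines whether
$\varphi$ is true at the root. If it is, the code is \emph{accepting}.

A comb is \emph{balanced} if $c_j^\circ(S_j)\subseteq S_i$ whenever $i<j$. A reflexive cluster
$C_i$ with $i>0$ is \emph{loose} if $c_i^\circ(S_i)=S_i$, and \emph{tight} otherwise. Tight
clusters will be reached by $\nabla$. Loose ones can be removed:

\begin{lemma}\label{l:smooth}
Let $\cM$ be a balanced comb on a frame from $\cC$ with an accepting code. If $\cC=\cC^1(I,F)$,
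assume that the final cluster lies in the base. Replace each loose cluster $C_i$ by a chain of thin
points that runs $m+1$ times through the letters of $c_i$, where each new point sees exactly $U_i$
in the base. The resulting comb has its frame in $\cC$ and an accepting code.
\end{lemma}
\begin{proof}
Let $\cM'$ be the comb in which each new chain is inserted directly above its cluster $C_i$, and
$C_i$ is kept. If $C_i$ is loose, then $\top\in S_i$, so $U_i\ne\emptyset$. Thus the new points and
the loose clusters are inner, and neither insertion nor deletion takes us out of $\cC$.

We first show that $\varphi$ holds at the root of $\cM'$. Form a model $\mathcal G$ by adding to
$\cM$ a copy $E$ of the spine of $\cM'$, attached to the base as in $\cM'$, with $p$ false on $E$.
Let each $C_i$ see the copies of the points that are strictly above $C_i$ in $\cM'$. The frame of
$\mathcal G$ is transitive and belongs to $\cC$.

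Say that the copy of $C_j$, and the copies of the points inserted directly above $C_j$, have
\emph{index} $j$. By induction from the top of $E$, the strict successors of a cluster of index $j$
have state exactly $S_j$. Indeed, they include $U_j$. Clusters of index $l>j$ contribute only
formulas from $c_l^\circ(S_l)\subseteq S_j$. Inserted points of index $j$ contribute nothing new,
since their letters are idle at $S_j$ by looseness.

It follows that the points of $E$ seen from $C_i$ satisfy no member of $\Theta$ outside $S_i$. So
adding $E$ does not change the truth values of $\Theta$ on the spine of $\cM$, and the root of
$\cM$ satisfies $\varphi$ in $\mathcal G$. The map $\mathcal G\to\cM'$ that fixes $\cM$ and sends
each copy to its original is a p-morphism of frames preserving the parameters. By
Lemma~\ref{l:add}(c), $\varphi$ holds at the root of $\cM'$.

In $\cM'$, the chain directly above a loose cluster $C_i$ is $(m+1)$-fold and sees $U_i$. By
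Lemma~\ref{l:idle}, $C_i$ adds nothing to the state of its strict successors. Hence it can be
deleted.
\end{proof}

\subsection{A unique final cluster}
In $\cC^1(I,F)$ the final cluster cannot be duplicated, so it needs a separate argument. Suppose
that $\cN$ has a unique final cluster $C^*$, that $C^*$ is reflexive, and that $A$ is the set of its
letters with $p$ made false. The \emph{padded} model $\cN^+$ has, between $C^*$ and all other points,
a chain of thin points whose parameter values run $m+1$ times through $A$ in a fixed order. Sending
each new point to a point of $C^*$ with the same parameter values gives a p-morphism of frames
$\cN^+\to\cN$. We pull back $p$ along it.

\begin{lemma}\label{l:pad}
For all $A$ and $b\in A$ there is a test $\varphi_{A,b}$ with the following property. If $\cN$ is
as above, $P$ is the set of points of $C^*$ satisfying $[b]$, and $x\in\cN\setminus C^*$, then
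$\cN^+[P],x\vDash\varphi$ iff $\cN,x\vDash\varphi_{A,b}$.
\end{lemma}
\begin{proof}
Let $Q$ be the state, in $\cN^+[P]$, of $C^*$ together with the new chain. It depends only on $A$
and $b$, and all letters in $A$ are idle at $Q$. Define a translation $^*$ that commutes with the
Boolean connectives and fixes the parameters. Put $p^*:=\bot$, and let $(\Dmd\psi)^*$ be $\top$ if
$\psi\in Q$ and $\Dmd\psi^*$ otherwise.

By induction and idleness, a point of $C^*$ with letter $a$ satisfies $\psi^*$ iff
$(a^\circ,Q)\vDash\psi$. In particular, $\psi^*$ is false on $C^*$ if $\psi\notin Q$. A second
induction gives $\cN^+[P],x\vDash\psi\iff\cN,x\vDash\psi^*$ for $x\in\cN\setminus C^*$. In the step
for $\Dmd\psi$, both sides are true if $\psi\in Q$; otherwise, on both sides, a witness must lie in
$\cN\setminus C^*$. Put $\varphi_{A,b}:=\varphi^*$.
\end{proof}

\subsection{The normal form}
\begin{theorem}\label{t:cluster}
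Every cluster logic has the path property.
\end{theorem}
\begin{proof}
Let $\cN,w\vDash\varphi$, where the frame of $\cN$ is in $\cC$. We find a path formula $\delta$ such
that $w\vDash\delta$ and $\Lambda\vdash\delta\to\varphi$. It will belong to a finite set that depends
only on $\varphi$ and $\cC$. The disjunction of all formulas so obtained is then equivalent to
$\varphi$.

\emph{Step 1: unravelling.} Root $\cN$ at $w$, and call the root $w$ again. If $\cC=\cC^1(I,F)$ and
the final cluster is reflexive, pass to $\cN^+$. Now unravel this model into a tree of clusters,
taking every branch twice. The points of the unravelling $\cM$ are the pairs $(s,x)$, where
\[
  s=\langle\{w\},(D_1,j_1),\dots,(D_l,j_l)\rangle,\qquad j_1,\dots,j_l\in\{0,1\},
\]
the clusters in $s$ are strictly ascending, and $x$ lies in the last of them. The point $(s,x)$ sees
$(t,y)$ if $s$ is a proper prefix of $t$, or $s=t$ and $xRy$. If $\cC=\cC^1(I,F)$, unravel only the
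inner clusters and put one copy of the final cluster on top. The frame of $\cM$ is in $\cC$, and the
projection is a p-morphism. Pull back the valuation along it.

By Lemma~\ref{l:add}(a), the root of $\cM$ satisfies $\varphi(\{v\})$ for some $v$ at which $p$ is
true. Let $b$ be the letter of $v$ with $p$ made false. The case where $\cC=\cC^1(I,F)$ and $v$ is
final is left to Step~5.

Let $P$ be the set of twins of $v$. Then $\cM[P]$ is a comb with an accepting code; its spine
consists of the clusters from the root to $v$. As the branches are doubled, every strict successor
of a spine cluster $C_i$ has the same projection as some point of $U_i$. Therefore
\begin{equation}\label{e:S}
  S_i=\{\psi\in\Theta\mid\psi_\bot\text{ is true at a strict successor of }C_i\}.
\end{equation}
In particular, the comb is balanced. The test $\sigma(S_i)$ holds on $C_i$ if $C_i$ is irreflexive
or loose. It also holds at a reflexive root, since such a root is bisimilar to one of its strict
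successors.

\emph{Step 2: a short code.} Apply Lemma~\ref{l:smooth}. If the cluster of $v$ was loose, then $p$
is now true at several thin points. By Lemma~\ref{l:add}(a), we can keep $p$ at just one of them. The
spine points above that one are then idle at their state, by looseness, and we drop them. Next,
delete every entry other than the first and the last for which $Q_i=Q_{i+1}$ in~\eqref{e:Q}. This
does not change the other sets $Q_i$.

We obtain an accepting code with at most $m+2$ entries, which we renumber as $(c_i,S_i)$, $i\le k$.
Call an entry \emph{tight} if it comes from a tight cluster of $\cM[P]$, and \emph{plain} otherwise.
A plain entry describes a single point, whose letter we denote by $a_i$. If that point is reflexive,
then it is thin and $\top\in S_i$. The variable $p$ is true only in the block $c_k$, and there exactly
in the letter that agrees with $b$ on the parameters.

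\emph{Step 3: the formula.} For a plain entry, put $O_i:=\Dmd$ and
$\theta_i:=[a_i]\wedge\sigma(S_i)$. For a tight entry, put $\varkappa_i:=\sigma(c_i^\circ(S_i))$,
$O_i:=\nabla_{\varkappa_i}$, and
\[
  \theta_i:=\bigwedge_{a\in c_i^\circ}\Dmd(\varkappa_i\wedge[a])\wedge
  \bigwedge_{a\notin c_i^\circ}\neg\Dmd(\varkappa_i\wedge[a])\wedge
  \bigwedge_{\psi\in S_i}\Dmd(\neg\varkappa_i\wedge\psi_\bot)\wedge
  \bigwedge_{\psi\notin S_i}\neg\Dmd(\neg\varkappa_i\wedge\psi_\bot),
\]
where $a$ ranges over $p$-free letters and $\psi$ over $\Theta$. Define
\[
  \delta:=\theta_0\wedge O_1\bigl(\theta_1\wedge\dots\wedge O_k(\theta_k\wedge[b]\wedge p)\dots\bigr).
\]
There are finitely many such formulas, since $k\le m+1$.

For each entry choose a point $x_i$ in the cluster of $\cM$ it comes from, so that $x_k=v$ and
$x_i\vDash[a_i]$ for plain entries. Then $x_0Rx_1R\dots Rx_k$, because two entries come from the same
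cluster only if that cluster is reflexive. For a tight entry, \eqref{e:S} shows that $\varkappa_i$
holds on the cluster of $x_i$. It fails at all strict successors, because
$S_i\subsetneq c_i^\circ(S_i)$. Thus $x_i\vDash\theta_i$ for all $i$. By Lemma~\ref{l:nabla},
$\delta$ holds at the root of $\cM$, and hence at $w$.

\emph{Step 4: $\delta$ implies $\varphi$.} Let $\cN',y_0\vDash\delta$, where the frame of $\cN'$ is in
$\cC$. Take witnesses $y_0Ry_1R\dots Ry_k$, using Lemma~\ref{l:nabla} for tight entries. We build a
comb $\mathcal T$ with base $\cN'[\emptyset]$ and spine $D_0,\dots,D_k$, and a map
$h:\mathcal T\to\cN'$ that is the identity on the base.
\begin{itemize}
\item For a plain entry, $D_i$ is a single point with block $c_i$. It sees $U_i':=R(y_i)$ in the base,
  and $h$ sends it to $y_i$.
\item For a tight entry, $D_i$ is a copy of the cluster of $y_i$, and $h$ sends it to the original. It
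  sees the set $U_i'$ of strict successors of $y_i$. Here $p$ is true only if $i=k$, and then exactly
  at the points satisfying $[b]$.
\end{itemize}
We have $y_{i+1}\in U_i'$. This is clear for a plain entry. For a tight one, balance shows that
$y_{i+1}$ satisfies $\sigma(S)$ for some $S\subseteq S_i$. So $y_{i+1}$ refutes $\varkappa_i$, which
holds throughout the cluster of $y_i$. Hence the sets $U_i'$ decrease, and $\mathcal T$ is transitive.
If a plain $D_i$ is reflexive, then thin points are reflexive and $y_i\vDash\Dmd\top$, so $y_i$ is
reflexive. It follows that $h$ is a p-morphism of frames preserving the parameters.

The tests $\theta_i$ say that the code of $\mathcal T$ is the code of Step~2. For a tight entry, this
uses that $\varkappa_i$ defines the cluster of $y_i$ within $R(y_i)$. A cluster $D_i$ is final iff
$S_i=\emptyset$. So each $D_i$ is an inner thin point, or has the shape and the status (inner or final)
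of a cluster of $\cM$ or $\cN'$. If $\cC=\cC^1(I,F)$, all $S_i$ are non-empty. Thus the frame of
$\mathcal T$ is in $\cC$.

Since the code is accepting, $\varphi$ holds at the root of $\mathcal T$. If the last entry is tight,
Lemma~\ref{l:add}(b) allows us to keep $p$ only at the copy of $y_k$. In either case $p$ now holds at a
single point, which $h$ sends to $y_k$. Lemma~\ref{l:add}(c) gives $\cN',y_0\vDash\varphi$.

\emph{Step 5: $\cC=\cC^1(I,F)$ and $v$ is final.} Suppose first that $v$ is a dead end. In a frame from
$\cC$, the formula $\Box\bot$ holds at no more than one point. Hence both
\[
  \varphi(\Box\bot,\vec r)\wedge\Box\bot\wedge p\qquad\text{and}\qquad
  \varphi(\Box\bot,\vec r)\wedge\Dmd(\Box\bot\wedge p)
\]
imply $\varphi$, and one of them is true at $w$.

If $v$ is reflexive, let $A$ be as in Lemma~\ref{l:pad}, and put
\[
  \delta:=\varphi_{A,b}\wedge\nabla_\top\Bigl(\bigwedge_{a\in A}\Dmd[a]\wedge
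  \Box\bigvee_{a\in A}[a]\wedge[b]\wedge p\Bigr).
\]
Each final point of $\cN^+$ has just one preimage in $\cM$. So $w\vDash\varphi(\{v\})$ in $\cN^+$, and
$w\vDash\delta$ by monotonicity and Lemma~\ref{l:pad}. Conversely, suppose that $\delta$ holds at a
point of a model on a frame from $\cC$. Root the model at that point and pad it. Then
Lemma~\ref{l:pad} and Lemma~\ref{l:add}(b),(c) show that $\varphi$ holds at that point.
\end{proof}

\begin{remark}
The finite set of candidates $\delta$ is computable from $\varphi$. So, if $\Lambda$ is decidable, the
normal form is computable. Without parameters, every test of $\lgc{S4}$ is equivalent to $\bot$ or
$\top$, and $\nabla_\top$ is $\Dmd\Box\Dmd$. This gives the six formulas of~\cite{Dvo}. In $\lgc{GL}$,
every formula $\nabla_\varkappa\chi$ is equivalent to $\bot$, and we recover the description for that
logic.
\end{remark}

\section{Additive formulas in extensions of S4 and K4}\label{s:S4}
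\subsection{Extensions of S4 with interpolation}
We use two known results. The first is that, in a normal logic with LIP, every formula monotone in $p$
is equivalent to a positive one~\cite[Theorem~4.4]{DvoM}. The second is the following consequence of
Maksimova's list of the extensions of $\lgc{S4}$ that can have CIP (see~\cite{GM}, and
also~\cite{Kur,SV}). Every consistent extension of $\lgc{S4}$ with CIP is the logic of one of these
classes of finite reflexive frames, where $s,s',e\in\{1,2,\omega\}$:
\begin{enumerate}
\item[(M1)] all frames, or all frames with one final cluster, whose final clusters have size at most $s$
  and whose inner clusters have size at most $s'$;
\item[(M2)] all single clusters of size at most $s$;
\item[(M3)] all rooted frames of depth at most two with at most $e$ final clusters, whose final clusters
  have size at most $s$ and whose inner cluster has size at most $s'$, where $s=1$ or $s'=1$.
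\end{enumerate}

\begin{theorem}\label{t:S4}
Let $\Lambda\supseteq\lgc{S4}$ have CIP. Then every positive normal $\Lambda$-additive formula is
equivalent to a disjunction of path formulas. In particular, every extension of $\lgc{S4}$ with LIP has
the path property.
\end{theorem}
\begin{proof}
The logics in (M1) are cluster logics, so consider (M2) and (M3). All models below are rooted models on
frames from the given class. Ignoring $p$, there are finitely many of them up to bisimilarity. So each
bisimilarity class is defined by a test, which we call a \emph{type}.

Let $\varphi$ be positive and normal additive, and let it hold at a root $w$ of $\cN$. Let $t$ be the
type of $w$. Choose $v\vDash p$ with $w\vDash\varphi(\{v\})$, and let $t'$ be its type. As before, it is
enough to find a path formula, from a fixed finite set, that holds at $w$ and implies $\varphi$. Let
$\cN'$ be an arbitrary model with a root $w'$ of type $t$.

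\emph{Case 1: we are in (M2), or $t$ is not the type of a final point.} Then no point in the cluster of
$w'$ has the type of a point outside that cluster. The test $\varphi(t',\vec r)$ holds at $w$, hence at
$w'$. So $w'\vDash\varphi(\{v_1\})$ for some $v_1$ of type $t'$.

Suppose that $t'\ne t$. Any point $v_2$ of type $t'$ is a twin of $v_1$, or else $v_1$ and $v_2$ lie in
final clusters with the same sets of parameter values. Let $P_i$ be the set of twins of $v_i$. Then
$\cN'[P_1]$ and $\cN'[P_2]$ are bisimilar at $w'$, so $w'\vDash\varphi(\{v_2\})$ by
Lemma~\ref{l:add}(b). Thus $t\wedge\Dmd(t'\wedge p)$ is as required.

Suppose that $t'=t$, and that some model has a root $w_0$ of type $t$ and a twin $v_0\neq w_0$ of it with
$w_0\vDash\varphi(\{v_0\})$. Let $v'$ be any twin of $w'$. Relate points of equal type, except that $v_0$
is related only to $v'$. This is a directed bisimulation for the valuations $\{v_0\}$ and $\{v'\}$ of $p$.
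So $t\wedge\Dmd(t\wedge p)$ is as required. If there is no such model, then $v=w$ and $v_1=w'$, and we
take $t\wedge p$.

\emph{Case 2: we are in (M3), and $t$ is the type of a final point.} In a model with a root of type $t$,
all points see the same set $A$ of parameter values. By adding a root and duplicating a final cluster, we
may assume that the roots of $\cN$ and $\cN'$ are inner, and that both models have at least two final
clusters if $e>1$. We choose $v$ after this change. As $s=1$ or $s'=1$, all points of a root cluster are
twins.

If $v$ is final, take $t\wedge\nabla_\top(t'\wedge p)$. Indeed, let $v'$ be a final point of $\cN'$ of type
$t'$. Making $p$ true exactly on the twins of $v$ and of $v'$ gives bisimilar models, and
Lemma~\ref{l:add}(b) applies.

If $v=w$, take $t\wedge p$. Relate the cluster of $w$ to $w'$, and relate each final point of $\cN$ to all
points of $\cN'$ with the same parameter values. This is a directed bisimulation from $\cN[\{w\}]$ to
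$\cN'[\{w'\}]$.

Otherwise $v$ is another point of the root cluster. Then $s=1$, so $A$ is a singleton. Take
$t\wedge\Dmd p$. Given $v'\in\cN'$, relate $v$ to $v'$, the other points of the root cluster to all points
that see $v'$, and the final points of $\cN$ to all points. This is a directed bisimulation from
$\cN[\{v\}]$ to $\cN'[\{v'\}]$ that relates $w$ to $w'$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. In its second item LIP cannot be weakened to CIP: the
logic of the two-element cluster has CIP and an additive formula with no positive equivalent~\cite{Dvo}.

\subsection{Extensions of K4}
In this subsection, $\rho:=\Dmd\Box\bot\wedge\Dmd(\Dmd\top\wedge\Box\Dmd\top)$.

\begin{proposition}\label{p:lip}
There is an extension of $\lgc{K4}$ that has LIP and lacks the path property.
\end{proposition}
\begin{proof}
Let $\lambda_n:=\Dmd^n\top\wedge\Box^{n+1}\bot$, and call the points satisfying it \emph{$n$-points}. Let
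$\mathcal K$ be the class of transitive frames in which, for every $w\vDash\rho$ and every $n$, the set
$R(w)$ contains an $n$-point $x$ and an $(n+1)$-point $y$ such that
\begin{itemize}
\item all $(n+1)$-points of $R(w)$ see $x$, and all $(n+2)$-points of $R(w)$ see $y$;
\item $x$ is the only $n$-point seen by $y$.
\end{itemize}
These conditions determine $x$. Denote it by $s_n(w)$; then $y=s_{n+1}(w)$. The class $\mathcal K$ is
first-order axiomatizable. Let $\Lambda$ be its logic.

We prove LIP by the method of bisimulation products~\cite{Marx,DvoM}. Let $Z$ be a bisimulation between
two frames from $\mathcal K$, regarded as a frame with the componentwise relation. We claim that
$Z\in\mathcal K$. The projections are p-morphisms, so they preserve variable-free formulas. Let
$(w,w')\in Z$ satisfy $\rho$. The point $s_{n+1}(w)$ is related to an $(n+1)$-point of $R(w')$, which sees
$s_n(w')$. By the back condition, $(s_n(w),s_n(w'))\in Z$. These pairs witness the conditions above.

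Suppose that $\psi\to\chi$ has no Lyndon interpolant. Let $\Phi$ be the set of formulas built by
$\bot,\top,\wedge,\vee,\Dmd,\Box$ from the literals common to $\psi$ and $\chi$. By compactness, there are
$\omega$-saturated models on frames from $\mathcal K$, with points $w\vDash\psi$ and $w'\nvDash\chi$, such
that every member of $\Phi$ true at $w$ is true at $w'$. By saturation, the set $Z$ of all pairs with this
last property is a bisimulation of frames. At $(x,x')\in Z$, make true each literal of $\psi$ that is true
at $x$, and make false each literal of $\chi$ that is false at $x'$. These requirements are consistent by
the definition of $Z$. Then $\psi\to\chi$ fails at $(w,w')$. So $\Lambda$ has LIP.

On $\mathcal K$, the formula $\varphi:=\rho\wedge\Dmd(\lambda_1\wedge\Box p)$ holds at $w$ iff $w\vDash\rho$
and $s_0(w)\vDash p$. So it is normal additive. Consider the following frame from $\mathcal K$, with all
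parameters false. Its points are $w$, $t$, and $s_n,e_n$ for $n\in\omega$. The point $w$ sees all the
others, $t$ sees only itself, $s_n$ sees $s_j$ for $j<n$, and $e_n$ sees $s_j$ and $e_j$ for $j<n$. We have
$w\vDash\varphi(\{s_0\})$ and $w\nvDash\varphi(\{e_0\})$.

Let $p$ hold only at $s_0$, and let $\chi$ be a path formula. Then $\nabla_\varkappa\chi$ is false
everywhere: its truth gives an infinite $R$-path of points satisfying $\chi$, such a path reaches $t$, and
$\chi$ is false at $t$. The map that sends each $s_n$ to $e_n$ and fixes the other points preserves $R$ and
all tests. By induction, $w\vDash\delta(\{s_0\})$ implies $w\vDash\delta(\{e_0\})$ for every path formula
$\delta$. So $\varphi$ is not equivalent to a disjunction of path formulas.
\end{proof}

The next proof follows Chagrov's method for undecidable properties~\cite{Cha}. We use the fact that, for
some formula $\xi$, the set of variable-free theorems of $\lgc{K4}\oplus\xi$ is undecidable. This is given
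by the simulation of Minsky machines in~\cite[Section~16.1]{CZ}.

\begin{proposition}\label{p:undec}
It is undecidable whether a finitely axiomatized extension of $\lgc{K4}$ has the path property.
\end{proposition}
\begin{proof}
Let $\psi^\rho$ be the relativization of $\psi$, in which each $\Dmd$ becomes $\Dmd(\rho\wedge\cdot)$. Put
$\varepsilon:=\Box\bot$. Given a variable-free formula $\gamma$, let $\zeta:=\rho\wedge\neg\gamma^\rho$, and
let $\Lambda_\gamma$ extend $\lgc{K4}$ by the axioms
\begin{gather*}
  \zeta\to\xi^\rho\wedge\Box(\rho\to\xi^\rho),\\
  \zeta\to\neg\bigl(\Dmd(\varepsilon\wedge p\wedge q)\wedge\Dmd(\varepsilon\wedge p\wedge\neg q)
  \wedge\Dmd(\varepsilon\wedge\neg p)\bigr).
\end{gather*}
We show that $\Lambda_\gamma$ has the path property iff $\gamma\in\lgc{K4}\oplus\xi$.

Let $\gamma\in\lgc{K4}\oplus\xi$, and suppose that $\zeta$ holds at a point $w$ of the canonical model of
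$\Lambda_\gamma$. The points of $\{w\}\cup R(w)$ that satisfy $\rho$ form a transitive model of all
substitution instances of $\xi$. Hence $w\vDash\gamma^\rho$, a contradiction. So
$\Lambda_\gamma=\lgc{K4}\oplus\neg\zeta$, which has the path property by Theorem~\ref{t:main}.

Let $\gamma\notin\lgc{K4}\oplus\xi$. Put $E\chi:=\Dmd(r\wedge\Dmd(\varepsilon\wedge\chi))$ and
\[
  \varphi:=\zeta\wedge E\top\wedge\Dmd(\varepsilon\wedge p)\wedge
  \bigl(\Box(\varepsilon\to p)\vee E\neg p\bigr).
\]
In the canonical model, a point satisfying $\zeta\wedge E\top$ sees one or two dead ends. If it sees one,
$\varphi$ says that $p$ holds there. If it sees two, $\varphi$ says that $p$ holds at one of them such that
the other is seen from a successor satisfying $r$. So $\varphi$ is additive.

Take a transitive general frame for $\xi$ that refutes $\gamma$ at a point $w$. Add four points
$t,e,d_1,d_2$, seen from all old points, with $tRt$ and $eRd_1$. A set is admissible if its old part is.
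Then $\rho$ holds exactly at the old points, the new frame validates $\Lambda_\gamma$, and $w\vDash\zeta$.
Let $r$ hold only at $e$. Then $w\vDash\varphi(\{d_2\})$ and $w\nvDash\varphi(\{d_1\})$. But the identity
outside $\{d_1,d_2\}$, together with the pairs $(d_2,d_1)$, $(d_1,d_1)$ and $(d_1,d_2)$, is a directed
bisimulation from the first of these models to the second. So $\varphi$ has no positive equivalent.
\end{proof}

\section{Additive formulas in K4.3 and S4.3}\label{s:lin}
Let $\Lambda$ be $\lgc{K4.3}$, $\lgc{S4.3}$ or $\lgc{GL.3}$. These are the logics of finite chains of
arbitrary, reflexive and irreflexive clusters, respectively. In this section, words use only the blocks
allowed in $\Lambda$. A \emph{thin point} is a one-point cluster that is reflexive for $\lgc{S4.3}$ and
irreflexive otherwise.

For a $p$-free block $c$ and $b\in c$, let $c^b$ be the block $c\cup\{\bar b\}$ if $c$ is reflexive, and the
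irreflexive block $\{\bar b\}$ otherwise. A \emph{marked word} is obtained from a $p$-free word by replacing
one block $c$ by some $c^b$. For points $x$ and $v\in R(x)$ of a finite chain, let $W_{x,v}$ be the following
marked word: take the word of $R(x)$, make $p$ false, and mark the block of $v$ with the letter of $v$.

\begin{definition}
A set $L$ of marked words is \emph{admissible} if it satisfies two conditions. First, for some $\Theta$,
whether a marked word $W$ lies in $L$ depends only on its state $W(\emptyset)$. Second, there is $n$ such
that
\[
  Xc^bYdZ\in L\ \Longrightarrow\ XcYd^bZ\in L
\]
for all $p$-free words $X,Y,Z$, $p$-free blocks $c,d$ and letters $b\in c\cap d$ that satisfy (R1) or (R2):
\begin{enumerate}
\item[(R1)] $d$ is reflexive and contains all letters of $cY$;
\item[(R2)] $cY$ and some prefix of $Z$ are $n$-fold with the same set of letters, and this set includes $d$.
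\end{enumerate}
\end{definition}

The first condition says that $L$ is defined by some modal formula, which need not be additive or monotone.
The second allows the mark to be moved upwards.

\begin{theorem}\label{t:lin}
For each admissible $L$ there is a formula $\langle L\rangle$ such that, in finite chains,
\[
  x\vDash\langle L\rangle\iff W_{x,v}\in L\text{ for some }v\in R(x)\text{ with }v\vDash p.
\]
A formula is normal $\Lambda$-additive iff it is equivalent to
$(\varkappa\wedge p)\vee\bigvee_a([a]\wedge\langle L_a\rangle)$, where $\varkappa$ is a test, $a$ ranges over
$p$-free letters, and each $L_a$ is admissible.
\end{theorem}

The following lemma adapts to clusters the usual argument for the temporal logic of
``eventually'' on words (cf.~\cite{CPP}).

\begin{lemma}\label{l:def}
Fix $N\ge1$, and call a word \emph{absorbing} if it is $N$-fold or is a single reflexive block. Let $H$ be a
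set of words such that $XcVZ\in H\iff XVZ\in H$ whenever $V$ is absorbing and contains all letters of the
block $c$. Then there is a formula that holds at a point $x$ of a finite chain iff the word of $R(x)$ is in
$H$.
\end{lemma}
\begin{proof}
Let $B(Z)$ be the set of letters of the longest absorbing prefix of $Z$, or $\emptyset$ if there is none.
\emph{Reduce} a word from right to left, deleting a block $c$ if $c\subseteq B(Z)$, where $Z$ is the part
retained so far. This preserves membership in $H$ in both directions.

A reduced word has no $(N+1)$-fold factor, since the first block of that factor would have been deleted. If a
word without such factors is cut into $N+1$ non-empty pieces, then some piece misses one of its letters. By
induction on the number of letters, such words have bounded length. So there are finitely many reduced words.

It now suffices to find, for each reduced $Z$, a formula $\mu_Z$ saying that $Z$ is a suffix of the reduced
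word of $R(x)$. A Boolean combination of these formulas then defines $H$. For the empty word take $\top$.
Given $\mu_Z$, let $\hat a$ be the conjunction of all literals true in $a$, and put
$\lambda:=\mu_Z\wedge\bigvee_{a\notin B(Z)}\hat a$. If $Z$ is not a suffix of the reduced word of the chain,
then $\lambda$ is false everywhere. Otherwise the next retained cluster is the highest one that contains a
point satisfying $\lambda$. (If the first cluster of $Z$ is reflexive, its points satisfy $\mu_Z$, but their
letters are in $B(Z)$.) So, for reduced $cZ$, we put
$\mu_{cZ}:=\Dmd(\lambda\wedge\neg\Dmd\lambda\wedge\hat a)$ if $c=\{a\}$ is irreflexive, and
\[
  \mu_{cZ}:=\nabla_\lambda\Bigl(\bigwedge_{a\in c}\Dmd(\Dmd\lambda\wedge\hat a)\wedge
  \bigwedge_{a\notin c}\neg\Dmd(\Dmd\lambda\wedge\hat a)\Bigr)
\]
if $c$ is reflexive. Here we use that the first claim of Lemma~\ref{l:nabla} holds for any formula
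$\varkappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lin}]
Let $L$ be admissible. Increasing $n$ only weakens the closure condition, so assume $n>m$. A \emph{witness}
in a word $W$ is an occurrence of a letter $\bar b$ such that $W^\circ$, marked with $b$ at that position,
lies in $L$. Let $H$ be the set of words with a witness. We check the hypothesis of Lemma~\ref{l:def} for
$N:=3n+1$.

Consider a witness in $XeVZ$, where $e$ is $c$ or the empty word. If it lies in $X$ or $Z$, then by
Lemma~\ref{l:idle} the state of the marked word does not depend on $e$. So it is a witness for both values of
$e$. Suppose that it lies in $eV$. If $V$ is a reflexive block, we can move the witness into $V$ by (R1), and
the same argument applies. If $V=V_1\dots V_N$, the argument applies to witnesses to the right of $V_n$. Any
other witness can be moved into $V_{2n+1}$ by (R2). Thus $\langle L\rangle$ exists. It is clearly normal
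additive, which proves one direction.

Conversely, let $\varphi$ be normal additive. A point $x$ is bisimilar to a thin point $x^*$ with the same
letter placed below $R(x)$. Apply Lemma~\ref{l:add}(a) at $x^*$. Whether $x^*\vDash\varphi(\{x^*\})$ is
determined by the tests $[a]$ and $\sigma(S)$ true at $x$. This gives the disjunct $\varkappa\wedge p$. Let
$L_a$ consist of the marked words $W$ such that a thin point with letter $a$ placed below $W$ satisfies
$\varphi$. If $x\vDash[a]$ and $v\in R(x)$, then $x^*\vDash\varphi(\{v\})$ iff $W_{x,v}\in L_a$. For reflexive
$v$, this follows by duplicating $v$ inside its cluster and applying Lemma~\ref{l:add}(a),(b).

It remains to verify the closure condition for $L_a$, with $n:=m+1$. Call any word \emph{good} if a thin
point with letter $a$ below it satisfies $\varphi$. This depends only on the state of the word. By
monotonicity, it is preserved when a block $d$ is replaced by $d^b$. Let $Xc^bYdZ$ be good.

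Under (R1), $Xc^bYd^bZ$ is good. By Lemma~\ref{l:idle}, it has the same state as $XcYd^bZ$.

Under (R2), all letters of $cY$ and $d$ are idle at $Z(\emptyset)$. So the following words are good in turn:
\begin{align*}
  &Xc^bY(dcY)^ndZ &&\text{by idleness},\\
  &Xc^bY(d^bcY)^nd^bZ &&\text{by monotonicity},\\
  &X(cYd^b)^{n+1}Z &&\text{as $(d^bcY)^n$ is $n$-fold},\\
  &X(cYd)^i\,cYd^b\,(cYd)^jZ\ \text{ for some }i,j &&\text{by Lemma~\ref{l:add}(a)}.
\end{align*}
In the last word, $(cYd)^j$ can be deleted by idleness, and $(cYd)^i$ can be deleted because $cY$ is
$n$-fold. So $XcYd^bZ$ is good.
\end{proof}

In a logic with the path property, the formulas $\bot$, $r\wedge p$, $\Dmd p$ and $\nabla_rp$ \emph{generate}
all normal additive formulas, up to equivalence, by disjunction, composition in $p$, and substitution of
tests for parameters. The linear logics behave differently.

\begin{proposition}
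Each of $\lgc{K4.3}$ and $\lgc{S4.3}$ has a normal additive formula with no positive equivalent. In neither
logic does a finite set of normal additive formulas generate all of them.
\end{proposition}
\begin{proof}
For $\lgc{K4.3}$, let $D:=\Dmd$. For $\lgc{S4.3}$, we use the following operator from~\cite{Dvo}:
\[
  D\chi:=\bigl(r\wedge\Dmd(\neg r\wedge\Dmd\chi)\bigr)\vee\bigl(\neg r\wedge\Dmd(r\wedge\Dmd\chi)\bigr).
\]
In a chain, $D$ is the diamond of a transitive relation $\prec$. Call $u$ \emph{near} $w$ if $w\prec u$ and
not $w\prec^2u$. If $u$ is near $w$ and $w\prec^2y$, then $u\prec y$. For $\lgc{K4.3}$ this is linearity. For
$\lgc{S4.3}$, suppose by symmetry that $w\vDash r$. Then $w\prec^2y$ means that $wRz_1Rz_2Ry$ for some
$z_1\nvDash r$ and $z_2\vDash r$. As $u$ is near, $u\nvDash r$ and $z_2$ does not see $u$. So $uRz_2$, and
$u\prec y$.

For $n\ge2$, put
\[
  \eta_n:=D^np\vee\bigvee_{1\le j<n}\bigl(\neg D^{j+1}p\wedge D(p\wedge D^{j-1}p)\bigr).
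\]
Suppose that $w\vDash D^jp\wedge\neg D^{j+1}p$ with $1\le j<n$. Then only the disjunct with index $j$ can be
true. By the previous paragraph, a point $u\succ w$ with $u\vDash p$ satisfies $D^{j-1}p$ iff it is near $w$.
Hence $w\vDash\eta_n$ iff $p$ holds at some $u$ that is near $w$ or has $w\prec^nu$. So $\eta_n$ is normal
additive.

Let $\Omega$ be $(\omega,<)$ for $\lgc{K4.3}$ and $(\omega,\le)$ for $\lgc{S4.3}$, with $r$ true at the even
numbers and all other parameters false. In $\Omega$, the relation $\prec$ is $<$. We have
$0\vDash\eta_4(\{1\})$ and $0\nvDash\eta_4(\{3\})$. But
\[
  \{(0,0),(1,3)\}\cup\{(x,x')\mid x\ge2,\ x\equiv x'\ (\mathrm{mod}\ 2)\}
\]
is a directed bisimulation from $\Omega[\{1\}]$ to $\Omega[\{3\}]$. So $\eta_4$ has no positive equivalent.

Say that $\alpha$ has \emph{gap at most $g$} if, in $\Omega$, the conditions $x<y$ and
$x\vDash\alpha(\{y\})$ imply $x\vDash\alpha(\{y+2j\})$ for all $j\ge g$. Every normal additive formula has a
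finite gap: collapse a distant tail of $\Omega$ to a two-element cluster and apply (R2). Every test defines a
union of parity classes in $\Omega$. So the substitution instances of finitely many generators define
finitely many operators on $\Omega$, and their gaps have a common bound $g\ge1$.

Disjunction preserves this bound, and so does composition. Indeed, let $x<y$ and
$x\vDash\alpha(\beta(\{y\}))$. By normality and additivity, there is $z$ with $x\le z\le y$,
$x\vDash\alpha(\{z\})$ and $z\vDash\beta(\{y\})$. If $z<y$, use the bound for $\beta$. If $z=y$, use the bound
for $\alpha$ and the fact that $y+2j\vDash\beta(\{y+2j\})$. However, $\eta_n$ violates the bound when
$n>2g+1$.
\end{proof}

\section{Some notes on interpretations}\label{s:int}
A logic is \emph{pretransitive} if it proves $\Dmd^{N+1}p\to\bigvee_{k\le N}\Dmd^kp$ for some $N$. The
following theorem needs neither the path property nor Kripke completeness.

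\begin{theorem}
Every normal logic interpretable with parameters in a logic $\Lambda\supseteq\lgc{K4}$ is pretransitive. If the
interpretation is given by $\alpha$ with $n$ parameters and $m$ subformulas, counting $\top$, then one can take
$N=(4m+4)2^n$.
\end{theorem}
\begin{proof}
We work in the canonical model of $\Lambda$, and call the truth sets of formulas \emph{definable}. Put
$xR_\alpha y$ if $x\vDash\alpha(Y)$ for every definable $Y\ni y$. Since $\alpha$ is normal additive, the
J\'onsson--Tarski representation~\cite{JT} gives, for definable $Y$,
\[
  x\vDash\alpha(Y)\iff xR_\alpha y\text{ for some }y\in Y.
\]
If $y\notin\{x\}\cup R(x)$, then some definable $Y\ni y$ misses $\{x\}\cup R(x)$, and $x\nvDash\alpha(Y)$ by
normality. So $xR_\alpha y$ implies $x=y$ or $xRy$.

It suffices to show that a shortest $R_\alpha$-path between two points has at most $N$ steps. Suppose that one
has more. Then, apart from its first point, it contains $4m+5$ points with the same parameter values, given by
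a $p$-free letter $a$. List them as $u_0,\dots,u_{4m+4}$, going backwards along the path. Let $u_j^-$ be the
point that precedes $u_j$ on the path. For $i<j$ we have $u_jRu_i$ and, as the path is shortest, not
$u_j^-R_\alpha u_i$. Choose pairwise disjoint definable sets $V_i\ni u_i$ such that
\begin{itemize}
\item $V_i$ contains no other point of the path;
\item $u_j^-\nvDash\alpha(V_i)$ whenever $i<j$;
\item $u_j$ sees no point of $V_i$ unless $u_jRu_i$.
\end{itemize}

We claim that there are $i_0<i_1<j$ and a union $Y$ of sets $V_i$ with $i<j$ such that $u_{i_0}\notin Y$,
$u_{i_1}\in Y$, and the sets $R(u_{i_0})$, $R(u_{i_1})$, $R(u_j)$ have the same state $S$ when $p$ is true
exactly on $Y$.

If $u_iRu_{i+2}$ for some $i$, then $u_i,u_{i+1},u_{i+2}$ lie in one cluster. We take these points and
$Y:=V_{i+1}$. Otherwise $u_{2i}$ sees no point of $V_{2l}$ for $l>i$. Make $p$ true on
$V_2\cup V_6\cup\dots\cup V_{4m+2}$. The $m+2$ states of $R(u_0),R(u_4),\dots,R(u_{4m+4})$ form an increasing
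sequence of subsets of $\Theta$. So $R(u_{4i})$, $R(u_{4i+2})$ and $R(u_{4i+4})$ have the same state for some
$i$. We take these three points and $Y:=V_2\cup V_6\cup\dots\cup V_{4i+2}$. They see none of the omitted sets,
so the states are unchanged. This proves the claim.

By additivity, $u_j^-\nvDash\alpha(Y)$. Since $u_j$ sees $u_{i_1}$, the letter $\bar a$ is idle at $S$. Let $T$
be the set of points $z$ that have letter $a$ and $\st R(z)=S$ when $p$ is true exactly on $Y$. Let $Z$ be the
set of points of $T\cap V_j$ that see a point of $T\setminus V_j$. Both sets are definable, and $u_j\in Z$
because $u_j$ sees $u_{i_0}$.

Enlarge the truth set of $p$ from $Y$ to $Y\cup Z$. We show by induction on $\psi\in\Theta$ that the truth set
of $\Dmd\psi$ does not change. By the induction hypothesis, the value of $\psi$ does not change outside $Z$. At
$z\in Z$, it is given by $(a,S)$ before the change and by $(\bar a,S)$ after it. If $\psi$ held at $z$ before,
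then it holds at a successor of $z$ in $T\setminus V_j$, both before and after. If $\psi$ holds at $z$ after,
then $\psi\in S$ by idleness, so $z$ saw a point satisfying $\psi$ before. Transitivity completes the induction
step.

As $u_j^-\notin Z$, we get $u_j^-\nvDash\alpha(Y\cup Z)$. This contradicts $u_j^-R_\alpha u_j\in Z$.
\end{proof}

For pretransitive targets, the conjecture of~\cite{Dvo} fails even without parameters. The counterexample uses
a spy point, as in~\cite{BS}.

\begin{proposition}\label{p:spy}
The formula $\alpha:=\Dmd(p\wedge\Box\Dmd\top)$ interprets $\lgc K$ in $\lgc K\oplus(\Dmd^3p\to\Dmd^2p)$.
\end{proposition}
\begin{proof}
As $\alpha$ is normal additive, the interpreted logic contains $\lgc K$. Given any frame $(W,R)$, add a dead
end $e$ and a point $s$ that sees all points, including $s$ and $e$. Let every point of $W$ see $s$. Every point
other than $e$ reaches every point in two steps, so $\Dmd^3p\to\Dmd^2p$ is valid. The formula $\Box\Dmd\top$
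holds on $W$ and fails at $s$. Hence, at the points of $W$, $\alpha$ acts as the diamond of $R$. So the
translation of any formula refuted in $(W,R)$ is refuted in the new frame.
\end{proof}

\section{Problems for future research}\label{s:prob}
\begin{enumerate}
\item Which extensions of $\lgc{S4}$ have the path property? LIP is sufficient. It is not necessary, since
  Theorem~\ref{t:cluster} allows any bound on the size of clusters. We do not know whether
  Proposition~\ref{p:undec} holds above $\lgc{S4}$.
\item Is there an analogue of Theorem~\ref{t:cluster} for all logics given by universal Horn frame conditions?
\item How large must the normal form of Theorem~\ref{t:cluster} be? Must the bound $N$ of Section~\ref{s:int}
  be exponential in the number of parameters?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{vB} J.~van Benthem, \emph{Program constructions that are safe for bisimulation}, Studia Logica 60
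  (1998), 311--330.
\bibitem{vBCY} J.~van Benthem, B.~ten Cate and X.~Yang, \emph{When do modal definability and preservation
  theorems transfer to the finite?}, arXiv:2603.12171 (2026).
\bibitem{BS} P.~Blackburn and J.~Seligman, \emph{Hybrid languages}, Journal of Logic, Language and Information
  4 (1995), 251--272.
\bibitem{Cha} A.~V.~Chagrov, \emph{Undecidable properties of extensions of provability logic}, I and II,
  Algebra i Logika 29 (1990), 350--367 and 613--623.
\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford Logic Guides 35, Clarendon Press,
  1997.
\bibitem{CPP} J.~Cohen, D.~Perrin and J.-E.~Pin, \emph{On the expressive power of temporal logic}, Journal of
  Computer and System Sciences 46 (1993), 271--294.
\bibitem{DvoM} L.~V.~Dvorkin, \emph{Monotonicity versus positivity in modal logics}, arXiv:2602.02837 (2026).
\bibitem{Dvo} L.~V.~Dvorkin, \emph{On interpretations of normal modal logics}, AiML 2026, arXiv:2606.31871.
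\bibitem{Fine} K.~Fine, \emph{Logics containing K4. Part II}, Journal of Symbolic Logic 50 (1985), 619--651.
\bibitem{FV} G.~Fontaine and Y.~Venema, \emph{Some model theory for the modal $\mu$-calculus: syntactic
  characterisations of semantic properties}, arXiv:1801.05994 (2018).
\bibitem{GM} D.~M.~Gabbay and L.~L.~Maksimova, \emph{Interpolation and Definability: Modal and Intuitionistic
  Logics}, Oxford Logic Guides 46, Clarendon Press, 2005.
\bibitem{JT} B.~J\'onsson and A.~Tarski, \emph{Boolean algebras with operators.~I}, American Journal of
  Mathematics 73 (1951), 891--939.
\bibitem{Kur} T.~Kurahashi, \emph{Lyndon interpolation property for extensions of S4 and intermediate
  propositional logics}, arXiv:2407.00505 (2024).
\bibitem{KdR} N.~Kurtonina and M.~de Rijke, \emph{Simulating without negation}, Journal of Logic and
  Computation 7 (1997), 501--522.
\bibitem{Marx} M.~Marx, \emph{Algebraic Relativization and Arrow Logic}, PhD thesis, University of Amsterdam,
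  1995.
\bibitem{SV} S.~Santschi and N.~C.~Vooijs, \emph{Interpolation above S4}, arXiv:2604.22020 (2026).
\end{thebibliography}

\end{document}
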